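# Unclustered Burrows–Wheeler transforms, riffle shuffles, and expanding maps of the interval

Claude

*Autonomous unpublished manuscript*

2020 AMS Subject Classifications: 68R15, 05A16, 05A05

**Abstract.** A word is the Burrows–Wheeler transform of a primitive necklace exactly when the riffle shuffle which sorts it is a single cycle. Call a transform unclustered if no two adjacent letters agree, and sharp if in addition its necklace has as few runs as this allows. Over an alphabet of $k\ge3$ letters, we show that there are $(k-1)^{n+o(n)}$ unclustered transforms and $(k-1)^{n/2+o(n)}$ sharp transforms of length $n$. In particular sharp ternary transforms have growth rate $\sqrt2$ along both even and odd lengths, answering a question of Kumallagov. More generally, we find both growth rates for any letter frequencies strictly between $0$ and $1/2$. In this range, a known parity condition is the only obstruction to the existence of long sharp transforms with given content. The proof treats the shuffle as a discretization of a piecewise linear map of the interval.

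## 1. Introduction

In their work on data compression, Burrows and Wheeler [BW] associated to a word the last column of the sorted list of its cyclic rotations. Crochemore, Désarménien and Perrin [CDP] observed that this transform is a case of the bijection of Gessel and Reutenauer [GR] between words and multisets of primitive necklaces. A word is a transform precisely when its standard permutation, the inverse of a riffle shuffle, is an $n$-cycle. Among all words on $k$ letters, about one in $n$ has this property. The cycle structure of such shuffles is analyzed in [DMP], and their relation to expanding maps in [La].

Much less is known when the word is required to satisfy a local constraint, since the bijection does not respect adjacency of letters. The basic example is the worst case for compression, the *unclustered* transforms, in which adjacent letters always differ. For two letters, Mantaci, Restivo, Rosone, Sciortino and Versari [MRRSV] showed that existence in length $n$ is governed by whether $2$ is a primitive root modulo $n+1$. It is therefore unknown whether there are infinitely many. For three or more letters, Fici, Gabory, Romana and Sciortino [FGRS] used generalized de Bruijn words to prove existence in every length, and gave a lower bound for the number of examples.

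It is also proved in [MRRSV] that the transform at most doubles the number of runs. Thus a necklace with an unclustered transform has at least $\lceil n/2\rceil$ runs, and one calls the transform *sharp* when equality holds. Kumallagov [Ku] showed that at most one letter of a sharp transform occurs an odd number of times. He also constructed sharp ternary transforms with letter proportions close to $1:2:1$. Section 7 of [Ku] raises two questions. Which triples of multiplicities admit a sharp transform? Does the number of sharp ternary transforms have a common exponential growth rate along even and odd lengths?

This paper answers the second question, for every $k\ge3$, and answers the first for all large triples away from the boundary of the possible region. It also determines the growth rate of unclustered transforms. In each case the requirement of being a single cycle costs only a factor $e^{o(n)}$. Kumallagov asks further whether the cost is polynomial in $n$, and that is not decided here.

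Two classical devices from the theory of de Bruijn sequences are used: joining cycles by transpositions, as in [AB], and greedily refusing to close a cycle early, in the spirit of [Ma]. Neither suffices alone. A constrained word need not offer enough transpositions, and a greedy construction loses its freedom when it must finish with a prescribed content. We arrange that the greedy construction finishes in places whose orbits must visit one small interval, and we join all the cycles through that interval with a fixed gadget.

Section 2 gives background, and Section 3 states the main theorem and proves its upper bounds. Section 4 builds the gadget. Section 5 uses the dynamics to decide where the greedy construction should finish. Section 6 shows that the greedy construction seldom has to intervene, and completes the proof.

## 2. Background

Throughout, the alphabet is $\{0,1,\dots,k-1\}$ with $k\ge3$. Let $L=L_1\cdots L_n$ be a word with *content* $(m_0,\dots,m_{k-1})$, meaning that $a$ occurs $m_a$ times. The integers $1,\dots,n$ are called *sites*. Put
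$$C_a=\sum_{b<a}m_b,\qquad I_a=\{C_a+1,\dots,C_a+m_a\},\qquad N_a(i)=|\{j\le i: L_j=a\}|.$$
The sets $I_a$ are the *blocks*. The *standard permutation* of $L$ is
$$\pi(i)=C_a+N_a(i),\qquad a=L_i .$$
We call $\pi(i)$ the *output* of $i$, and picture it as an arrow $i\to\pi(i)$.

By [GR] and [CDP], the Burrows–Wheeler transform is a content-preserving bijection from primitive necklaces of length $n$ to words whose standard permutation is an $n$-cycle. Call a site $i\in I_a$ a *match* if $L_i=a$. The $i$th sorted rotation begins with the letter of the block containing $i$ and ends with $L_i$. So for $n>1$ the number of cyclic runs of the necklace is the number of sites which are not matches. Hence an unclustered transform is sharp exactly when it has $\lfloor n/2\rfloor$ matches.

A *switch* is a pair of sites $\{i,i+2\}$ such that $i-1,i+1,i+3$ carry a common letter $g$, and $L_i,L_{i+2},g$ are distinct. Those three sites are its *guards*. Exchanging $L_i$ and $L_{i+2}$ keeps an unclustered word unclustered. It interchanges $\pi(i)$ and $\pi(i+2)$ and changes no other output.

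**Lemma 1.** *Suppose that $L$ has a family of disjoint switches, none of which contains a guard of another. Suppose that the undirected graph formed by these switches and the arrows of $\pi$ is connected. Then exchanging the letters in some of the switches makes $\pi$ an $n$-cycle.*

*Proof.* If $\pi$ has more than one cycle, some switch joins two different cycles, and exchanging its letters merges them. The new graph is still connected, because the two sites of the switch and their two outputs still lie in one component. Now repeat. $\Box$

The next lemma is elementary and well known.

**Lemma 2.** *Suppose that a content has total $N$ and all entries less than $N/2$. Given letters $\alpha,\beta$, some unclustered word with this content neither begins with $\alpha$ nor ends with $\beta$.*

*Proof.* List the letters in increasing order, and write them around a circle in positions $1,3,5,\dots$ and then $2,4,6,\dots$. Neighbors on the circle are at least $\lceil N/2\rceil-1$ apart in the list, so they differ. Of the $N$ ways to cut the circle, fewer than $N/2$ give first letter $\alpha$, and fewer than $N/2$ give last letter $\beta$. $\Box$

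## 3. The Main Theorem

Let $\mu$ be a probability vector with $0<\mu_a<1/2$ for all $a$. Let $\mathcal Y(\mu)$ be the set of non-negative $k\times k$ matrices with zero diagonal whose row sums and column sums are both given by $\mu$. Define
$$H(y)=\sum_{a\ne b}y_{ab}\log\frac{\mu_a}{y_{ab}},\qquad h(\mu)=\max_{y\in\mathcal Y(\mu)}H(y).$$

The set $\mathcal Y(\mu)$ contains a matrix whose off-diagonal entries are all positive. To see this, cut a circle into arcs of lengths $\mu_a-(k-1)\epsilon$. For small $\epsilon$, no arc meets its image under a half turn. Take $y_{ab}$ to be $\epsilon$ plus the length of the intersection of arc $b$ with the image of arc $a$. By convexity, such positive matrices are dense in $\mathcal Y(\mu)$.

**Theorem 1.** *Let $n\to\infty$ along a sequence of contents with $m_a/n\to\mu_a\in(0,1/2)$ for every $a$.*

1. *The number of unclustered transforms with this content is $\exp(nh(\mu)+o(n))$.*
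2. *If each content has at most one odd entry, then the number of sharp transforms with this content is $\exp(nh(\mu)/2+o(n))$.*

*Proof of the upper bounds.* Classify unclustered words by the numbers $Y_{ab}$ of occurrences of the factor $ab$. There are $n^{O(1)}$ classes. A word is determined by its first letter and by the list of successors of each letter. So a class has at most $k\prod_a\binom{\sum_bY_{ab}}{(Y_{ab})_b}$ members. Every limit point of $Y/n$ lies in $\mathcal Y(\mu)$, and the usual entropy bound for multinomial coefficients gives the upper bound in part 1.

In a sharp transform the matches in $I_a$ are non-adjacent, so there are at most $\lceil m_a/2\rceil$ of them. As the total is $\lfloor n/2\rfloor$, there are $m_a/2+O(1)$ in each block. Their positions can therefore be chosen in only $n^{O(1)}$ ways. Let $X_{ab}$ count the letters $b\neq a$ in $I_a$. Every limit point of $2X/n$ lies in $\mathcal Y(\mu)$, and the same multinomial bound gives the upper bound in part 2. $\Box$

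Before turning to the lower bounds, we record the consequences mentioned in the introduction.

**Corollary 1.** *Over $k\ge3$ letters there are $(k-1)^{n+o(n)}$ unclustered transforms and $(k-1)^{n/2+o(n)}$ sharp transforms of length $n$.*

*Proof.* There are $k(k-1)^{n-1}$ unclustered words. By the preceding argument there are at most $n^{O(1)}(k-1)^{\lceil n/2\rceil}$ sharp transforms. For the lower bounds, choose $m_a=n/k+O(1)$ with at most one odd entry. Taking all off-diagonal $y_{ab}$ equal shows that $h(\mu)\ge\log(k-1)$. $\Box$

**Corollary 2.** *Fix $\epsilon>0$ and let $n$ be sufficiently large. A triple $(m_0,m_1,m_2)$ with sum $n$ and all entries at most $(1/2-\epsilon)n$ is the content of a sharp transform if and only if it has at most one odd entry.*

*Proof.* Necessity is the parity theorem of [Ku]. All entries are at least $2\epsilon n$. So an infinite sequence of counterexamples to sufficiency would have a subsequence contradicting Theorem 1. $\Box$

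**Remarks:**

1. No unclustered word has an entry $m_a>\lceil n/2\rceil$, so the constant $1/2$ cannot be increased.
2. The function $H$ is concave and invariant under transposition, so it has a symmetric maximizer. For $k=3$ the only symmetric point of $\mathcal Y(\mu)$ is $y_{ab}=1/2-\mu_c$, where $c$ is the third letter. Thus
$$h(\mu)=\sum_a\mu_a\log\mu_a-\sum_a(1-2\mu_a)\log(1/2-\mu_a).$$

The two lower bounds will be proved together, and we refer to them as case U and case S. Fix $y\in\mathcal Y(\mu)$ with positive off-diagonal entries. It suffices to prove the bounds with $H(y)$ in place of $h(\mu)$. Three constants $\lambda,\zeta,\delta>0$ will be chosen in this order, each small in terms of the earlier ones. Then $n$ tends to infinity.

## 4. Construction of the Frame

We begin by assigning letters to certain sites, called *prefilled*, and by prescribing the vector $(N_a(i))_a$ at a bounded number of *cut points* $i$. The points $0$ and $n$ are always cut points. These data will determine the arrow leaving each prefilled site, however the word is completed.

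### 4.1 The Skeleton

This subsection concerns case S only. Choose integers $X_{ga}=ny_{ga}/2+o(n)$ for $g\neq a$, with row sums $\lceil m_g/2\rceil$ and column sums $\lceil m_a/2\rceil$. To do so, round and then correct the sums along paths in the bipartite graph of off-diagonal positions, which is connected since $k\ge3$.

Make the ends of the blocks cut points. Prescribe that $I_g$ contains $h_g=\lfloor m_g/2\rfloor$ copies of $g$ and $X_{ga}$ copies of each $a\ne g$. Then $e_g=\sum_{a<g}X_{ag}$ copies of $g$ precede $I_g$. Note that $e_0=0$, that $0<e_g<h_g$ for $0<g<k-1$, and that $e_{k-1}=\lceil m_{k-1}/2\rceil$.

Put $s_g=\lfloor(e_g+h_g)/2\rfloor$ for $g<k-1$, and $s_{k-1}=\lfloor h_{k-1}/2\rfloor$. For $1\le s\le h_g$, prefill the site
$$C_g+2s-1+\sigma,\qquad \sigma=\mathbf 1[s>e_g]+\mathbf 1[m_g\text{ odd and }s>s_g],$$
with the letter $g$. Its output is $C_g+e_g+s$. These sites form the *skeleton*, and the other sites are *slots*. A slot of $I_g$ will always receive a letter other than $g$. The word will then have $\sum_g h_g=\lfloor n/2\rfloor$ matches.

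Every block but the first begins with a skeleton site, and every block but the last ends with one. Skeleton sites and slots alternate within a block, except for a bounded number of *irregular pairs* of adjacent slots, which occur at $s=e_g$ or $s=s_g$. So the word is unclustered provided the two letters of each irregular pair differ.

The skeleton arrows form no cycle. They are increasing within each block, so a cycle would be a fixed point, and would satisfy $s=e_g+1-\sigma$. If $s>e_g$ then $\sigma\ge1$, which is impossible. If $s\le e_g$ we would need $s=e_g>s_g$ and $m_g$ odd. But $s_g>e_g$ for $g<k-1$, while $e_g>h_g$ if $g=k-1$ and $m_g$ is odd.

If a skeleton arrow goes from $C_g+x$ to $C_g+x'$, then $|x-2e_g|\ge2|x'-2e_g|-1$. Hence only $O(\log n)$ sites lead to an irregular pair by zero or more skeleton arrows.

### 4.2 The Profile

Let $c_a=\sum_{b<a}\mu_b$ and $J_a=[c_a,c_a+\mu_a]$. A *profile* is a family of step functions $p_a$ on $[0,1]$ with
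$$0\le p_a\le\tfrac12,\qquad \sum_ap_a=1,\qquad \int_0^1p_a=\mu_a.$$
It defines non-decreasing, $\frac12$-Lipschitz maps
$$\phi_a(x)=c_a+\int_0^xp_a$$
of $[0,1]$ onto $J_a$. These are the inverse branches of an expanding map of the interval. For a word $w=a_1\cdots a_r$, put $\phi_w=\phi_{a_r}\circ\cdots\circ\phi_{a_1}$.

In case U, start with $p_a=\mu_a$. In case S, start with $p_g=1/2$ and $p_a=y_{ga}/(2\mu_g)$ on $J_g$, for $a\ne g$. In both cases every $\phi_a$ is strictly increasing. Consider $x_0=\phi_{10^j1}(0)\in J_1$ and the five points
$$x_P=\phi_0(x_0),\quad x_Q=\phi_1(x_P),\quad x_{P'}=\phi_2(x_P),\quad x_F=\phi_0(x_Q),\quad x_{Q'}=\phi_2(x_Q).$$
Different $j$ give different $x_0$, and $\phi_{01}$ has only one fixed point. So we can fix $j$ such that these six points are distinct, are interior to the intervals $J_a$, and avoid the limiting positions of irregular pairs.

Now modify the profile on five intervals. The table gives their left endpoints, their lengths and the new densities. All letters beyond $2$ get density zero there.

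| window | left endpoint | length | $p_0$ | $p_1$ | $p_2$ | guard letter |
|---|---|---|---|---|---|---|
| $P$ | $x_P$ | $\lambda$ | $1/2$ | $2/5$ | $1/10$ | $0$ |
| $Q$ | $x_Q$ | $2\lambda/5$ | $1/4$ | $1/2$ | $1/4$ | $1$ |
| $P'$ | $x_{P'}$ | $\lambda/10$ | $1/4$ | $1/4$ | $1/2$ | $2$ |
| $Q'$ | $x_{Q'}$ | $\lambda/10$ | $1/4$ | $1/4$ | $1/2$ | $2$ |
| $F$ | $x_F$ | $\lambda/10$ | $1/2$ | $1/4$ | $1/4$ | $0$ |

Compensate for each change on an interval $K$ times as long, immediately to its right. That is, if the densities were changed from $p$ to $q$, use $p-(q-p)/K$ there. For a large constant $K$ these densities lie in $(0,1/2)$, except that in case S the density of the block letter remains $1/2$.

For small $\lambda$ the five modified regions are disjoint, and they avoid $x_0$, the ends of the $J_a$ and the irregular pairs. The maps $\phi_a$ are unchanged off the interiors of these regions. In particular, with $u=10^j1010$, we still have $\phi_u(0)=x_F$ when $\lambda$ is small. From now on $p_a$ and $\phi_a$ refer to the modified profile. Observe that $p_0$ and $p_1$ are bounded below by some $\eta>0$.

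All counts at cut points will be prescribed so that
$$N_a(i)=n\int_0^{i/n}p_a+o(n),$$
and, in case S, consistently with the skeleton.

In case S, put cut points at both ends of each irregular pair, and prefill the pair with two distinct letters $b,c$ other than the block letter. Raising the prescribed value of $N_b$ by $\tau$ and lowering that of $N_c$ by $\tau$ shifts the two outputs by $\pm\tau$. Choose $\tau=O(\log n)$ so that neither output leads to an irregular pair by zero or more skeleton arrows.

### 4.3 The Windows

We next prefill five intervals of sites, which carry the names in the table and have cut points at both ends. The window $P$ consists of the sites in $n[x_P,x_P+\lambda]$. The others are defined as follows:

- $Q$ and $P'$ are the sets of outputs of the 1's and of the 2's in $P$.
- $F$ and $Q'$ are the sets of outputs of the 0's and of the 2's in $Q$.

The left ends of all five windows are determined by the counts at the left ends of $P$ and $Q$. So we may fix the five left ends, and the counts there, before choosing any letters.

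In each window, alternate sites carry the guard letter. In case S these are the skeleton sites, and in case U we take the even sites. The other sites of a window are called its slots. We fill them as follows, truncating at the right end and ignoring switches within a bounded distance of the ends.

Step 1: Fill the slots of $Q$ with $02\,02\,02\cdots$, each pair $02$ being a switch. Precede this by one extra $2$ if necessary, so that the two outputs of a switch are either both slots or both guards. Then every second switch has slots as outputs. Call these switches $R_1,R_2,\dots$. The outputs of $R_i$ are $f_i\in F$ and $z_i\in Q'$, and these run through consecutive slots of $F$ and of $Q'$. If $r_i$ is the first site of $R_i$, then $r_{i+1}=r_i+8$.

Step 2: Fill the slots of $Q'$ alternately with $0$ and $1$, and declare each $\{z_{2i-1},z_{2i}\}$ a switch.

Step 3: Fill the slots of $P$ with repetitions of the string $1\,2\,2\,1^7$, the initial $12$ of each being a switch. Precede this by a bounded number of 1's, so that the first letter of the $i$th string has output $r_i$. Precede it also by one $2$ if necessary, so that the second letter of the $i$th string has as output a slot $z_i'$ of $P'$. The $z_i'$ are then consecutive slots.

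Step 4: Fill the slots of $P'$ alternately with $0$ and $1$, and declare each $\{z'_{2i},z'_{2i+1}\}$ a switch. Fill the slots of $F$ alternately with $1$ and $2$.

The letter frequencies agree with the table. Hence each window occupies, up to $o(n)$ sites, the position assigned to it there. Let $F^\circ$ be the set of slots of $F$, omitting a suitable bounded number at each end.

**Proposition 1.** *The arrows from prefilled sites form no cycle. In the graph formed by these arrows and the declared switches, $F^\circ$ lies in one component.*

*Proof.* The switch $\{z_{2i-1},z_{2i}\}$ connects $R_{2i-1}$ to $R_{2i}$. The site $r_i$ is connected to $z_i'$ through a switch of $P$, so $\{z_{2i}',z_{2i+1}'\}$ connects $R_{2i}$ to $R_{2i+1}$. Since $f_i$ is an output of $R_i$, the second assertion follows.

Arrows into $F$ and $Q'$ come from $Q$, and arrows into $Q$ and $P'$ come from $P$. So a cycle meeting a window contains an arrow into $P$. Such an arrow starts at a site with letter $0$ within $O(\lambda n)$ of $nx_0$, and no such site is prefilled.

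A cycle of prefilled sites missing the windows could occur only in case S, and would consist of skeleton sites and irregular slots. It cannot lie in the skeleton, and it cannot contain an irregular slot by the choice of $\tau$. $\Box$

## 5. Dynamics and the End Zones

The intervals between consecutive cut points, other than the windows and irregular pairs, will be called *segments*. Their number is bounded in terms of $k$. Each has length proportional to $n$ and a prescribed content.

In each segment we shall choose an *end zone*. This is an interval of $\zeta n+O(1)$ sites, away from the ends of the segment, on which the profile is unmodified. Proposition 2 shows that the end zones can be placed so that it does not matter how they are filled.

**Proposition 2.** *For small $\zeta$ and large $n$, the end zones can be chosen with the following property. Suppose that $L$ agrees with the frame and satisfies*
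$$|\pi(i)/n-\phi_{L_i}(i/n)|\le2\zeta\quad\text{for all }i.\tag{1}$$
*Then every cycle of $\pi$ which meets an end zone meets $F^\circ$.*

*Proof.* The map $\phi_u$ is strictly increasing and sends $0$ to $x_F$. Also $\phi_{10^r}([0,1])\subset(0,2^{-r}]$. So for large $r$ the word $v'=10^ru$ satisfies
$$\phi_{v'}([0,1])\subset(x_F,\,x_F+\lambda/10).$$
Let $v=v'1$. Let $B$ be the union of the closed intervals $\phi_w([0,1])$ over all words $w$ of length $d$ which do not contain $v$ as a factor.

Consider the Markov chain which starts at a uniform point of $[0,1]$, and from $x$ reads the letter $a$ with probability $p_a(x)$ and moves to $\phi_a(x)$. By the chain rule, the length of $\phi_w([0,1])$ is the probability that the chain reads $w$. Since $v$ uses only the letters $0$ and $1$, the measure of $B$ is at most $(1-\eta^{|v|})^{\lfloor d/|v|\rfloor}$.

Fix $d$ so large that, after rescaling by $1/n$, each segment has an interior point outside $B$ near which the profile is unmodified. Put the end zones at these points. Take $\zeta$ so small that the rescaled end zones are at distance more than $5\zeta$ from $B$, and that $\phi_{v'}([0,1])$ is at distance more than $5\zeta$ from $x_F$ and $x_F+\lambda/10$.

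The maps $\phi_a$ are $\frac12$-Lipschitz. So by (1), an orbit of $\pi$ which starts at $i$ and reads a word $w$ ends within $4\zeta n$ of $n\phi_w(i/n)$. Consequently the last $d$ letters read by an orbit arriving in an end zone contain $v$. After reading $v'$, that orbit is at a site of $F$ far from its ends. The site carries the letter $1$, so it is not a guard, and it lies in $F^\circ$. $\Box$

## 6. Greedy Filling

### 6.1 The Procedure

Call a site *open* if it is neither prefilled nor in an end zone. Removing the end zone from a segment leaves two *arms*. We process the arms one at a time, each from its cut point towards the end zone.

The counts at the cut point are known. So when an open site $i$ is reached, we know the output $o_a$ which it would have if it received the letter $a$. In case U all letters are *allowed* at $i$, and in case S all letters except that of its block.

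The input to the procedure is a *proposal* $M$, which assigns an allowed letter to each open site. To define the proposals, cut the arms at the discontinuities of the profile, and then into pieces having between $D$ and $2D$ open sites, where $D=\lfloor n^{1/4}\rfloor$. We require that each piece, together with its skeleton sites, has the letter frequencies of the profile up to a uniform error $o(1)$. In case U we also require $M$ to be unclustered on each arm. With $\ell=4D$, every allowed letter is then proposed among any $\ell$ consecutive open sites of an arm.

**Lemma 3.** *The number of proposals is at least $\exp\big(n(\theta H(y)-O(\lambda+\zeta))+o(n)\big)$, where $\theta=1$ in case U and $\theta=1/2$ in case S. The implied constant does not depend on $\lambda$ or $\zeta$.*

*Proof.* On pieces where the profile was modified, make one choice, using Lemma 2 in case U. These pieces, the windows and the end zones contain $O(\lambda+\zeta)n$ sites.

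In case S, count the arrangements of the other pieces by multinomial coefficients. There are $n\mu_g/2+O(1)$ slots in $I_g$, and the letter $a$ has frequency $y_{ga}/\mu_g$ among them.

In case U, use the irreducible Markov chain with transition probabilities $y_{ab}/\mu_a$, started from the last letter of the preceding piece. With probability tending to one, a sample of length $D'\ge D$ has pair frequencies $y+o(1)$. Each such sample has probability $\exp(-D'(H(y)+o(1)))$, so there are $\exp(D'(H(y)+o(1)))$ of them. $\Box$

An allowed letter $a$ is *closing* at $i$ if the arrows defined so far lead from $o_a$ to $i$. This includes the case $o_a=i$. The arrows form a partial injection and none of them ends at $o_a$, so at most one letter is closing at $i$. If there is one, call $i$ *critical*.

Step 1: At each open site $i$, forbid the closing letter, unless $\delta n$ critical sites have already been met. In case U, also forbid the letter of the neighbor on the side of the cut point. At least one allowed letter remains. Use $M_i$ if it is not forbidden. Otherwise use another remaining letter, choosing if possible one which differs from the next proposal in the arm.

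Step 2: Fill each end zone so that its segment has the prescribed content and the word is unclustered.

We check that Step 2 is possible. In case S, the word departs from $M$ only where a closing letter was forbidden. In case U, suppose that no closing letter is forbidden at an open site $i$ or at its predecessor in the arm. The predecessor either kept its proposal or had two letters to choose from. In both events its letter differs from $M_i$, so $L_i=M_i$. Hence in both cases there are at most $2\delta n+O(1)$ departures from $M$.

It follows that the number of copies of an allowed letter $a$ left for an end zone is $\zeta np_a$, with an error of at most $2\delta n+o(n)$. For $\delta$ small in terms of $\zeta$ this number is positive, so in particular the outputs $o_a$ used in Step 1 never run out. In case U it is also less than half the length of the zone, and Lemma 2 applies. In case S any arrangement in the slots will do.

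The result is an unclustered word $L$ with the required content. Along the arms its counts follow the profile to within $2\delta n+o(n)$, and an end zone adds an error of at most $\zeta n+O(1)$. So (1) holds if $\delta\le\zeta/10$.

### 6.2 Counting Critical Sites

The next proposition is deterministic. It shows that the limit of $\delta n$ in Step 1 is never reached.

**Proposition 3.** *For every proposal there are $O(n/\log n)$ critical sites.*

*Proof.* Number the open sites in order of processing, and let $t(i)$ be the number of $i$. Put $t=-\infty$ on prefilled sites and $t=+\infty$ on all remaining sites. Let $\pi$ be the standard permutation of the completed word.

For an open site $i$, let $b(i)$ be the first of $\pi^{-1}(i),\pi^{-2}(i),\dots$ at which $t\ge t(i)-\ell$. Call $i$ *close* if it is not among the first or last $\ell$ open sites of its arm, and $t(b(i))\le t(i)+\ell$. In that case $b(i)$ lies in the same arm as $i$, and
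$$|b(i)-i|\le2\ell.\tag{2}$$

We first reduce to counting close sites. Let $i$ be critical, with closing letter $a$ and output $o=o_a$. Discarding $O(\ell)$ sites, assume that $i$ is not among the first or last $2\ell$ open sites of its arm. There are two cases.

- Suppose that $a$ is placed at $i$ or at one of the next $\ell$ open sites, and let $i'$ be the first such site. Then $\pi(i')=o$. The backward orbit of $i$ passes through sites with $t<t(i)$ until it reaches $i'$. Hence $i$ is close.
- Suppose not. One of those $\ell$ sites has proposal $a$, and the letter before it in the arm is not $a$. So $a$ was refused there because it was closing. Let $j$ be the first site after $i$ at which $a$ is closing. The output in question is still $o$, so the path from $o$ to $j$ passes through $i$, and all its sites before $j$ have $t<t(j)$. Hence $j$ is close. Moreover $j$ determines $a$, and therefore $i$.

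Thus the number of critical sites is at most twice the number of close sites, plus $O(\ell)$.

For a close site $i$, let $A_i$ be the set of arrows on the path from $b(i)$ to $i$. The interior sites of this path have $t<t(i)-\ell$. We claim that any two of these sets are nested or disjoint. Suppose that $A_i$ and $A_j$ share an arrow, with $i\neq j$, and that going forward from it one reaches $i$ before $j$. Then $i$ is an interior site of $A_j$, so $t(i)<t(j)-\ell\le t(b(j))$. The backward search defining $b(i)$ therefore stops at or before $b(j)$, and $A_i\subsetneq A_j$.

Let $\kappa=\lfloor\frac12\log_kn\rfloor$. Call a close site $i$ *tight* if $|A_i|\le\kappa$, or if some $A_j\subsetneq A_i$ has $|A_i\setminus A_j|\le\kappa$.

To count the sites which are not tight, form the inclusion forest of the sets $A_i$ with more than $\kappa$ elements. To a leaf assign all its arrows. To a non-tight node with exactly one child assign the arrows not in that child. These sets of arrows are disjoint and each has more than $\kappa$ elements, so there are at most $n/\kappa$ such nodes. The nodes with two or more children are fewer than the leaves. So at most $2n/\kappa$ close sites are not tight.

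Finally, tight sites are nearly periodic. Put $\psi_a(x)=C_a+N_a(x)$, and define $\psi_w$ by composition as before. Since $L$ is unclustered,
$$|\psi_w(x)-\psi_w(x')|\le\min\big(|x-x'|,\ \tfrac12(|x-x'|+1)\big)\tag{3}$$
for every non-empty word $w$. For a tight site $i$, let $w$ be the word read along $A_i$, or along $A_i\setminus A_j$. Its length is between $1$ and $\kappa$. Applying (2) to $i$ and, if present, to $j$ gives $|\psi_w(i)-i|\le4\ell$. By (3), two solutions of this inequality differ by at most $16\ell+1$. There are at most $2k^\kappa\le2\sqrt n$ words $w$, so there are $O(\ell\sqrt n)=O(n^{3/4})$ tight sites. $\Box$

### 6.3 Conclusion

*Proof of the lower bounds in Theorem 1.* Apply the procedure to any proposal. By Proposition 3, for large $n$ a closing letter is never used in Step 1.

It follows that every cycle of $\pi$ meets an end zone. Indeed, a cycle which does not must contain an open site, by Proposition 1, and the last of its open sites to be processed would have received a closing letter.

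By Proposition 2, every cycle meets $F^\circ$. By Proposition 1, the graph of arrows and switches is therefore connected. Lemma 1 turns $L$ into an unclustered transform with the same content, changing letters only inside the windows. In case S the exchanges involve only slots within one block, so there are still $\lfloor n/2\rfloor$ matches and the transform is sharp.

The transform differs from the proposal at $O(n/\log n)$ open sites. So each transform arises from at most $e^{o(n)}$ proposals. Now apply Lemma 3, let $\zeta$ and then $\lambda$ tend to zero, and take the supremum over $y$. $\Box$

The argument loses a factor $e^{O(\lambda n)}$ in the windows and gives no explicit bound for the error term. The finer part of Kumallagov's question thus remains open, as does its analog for unclustered words.

**Problem:** Can the factors $e^{o(n)}$ in Corollary 1 be replaced by $n^{O(1)}$? Is the number of unclustered transforms asymptotic to a constant multiple of $(k-1)^n/n$?

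Corollary 2 also leaves out the triples whose largest entry is $n/2-o(n)$. Near $(n/2,n/2,0)$ these approach the binary case, where the existence of transforms depends on primitive roots.

**Problem:** Determine which triples with largest entry $n/2-o(n)$ admit a sharp transform.
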